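\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ccote}[Theorem]{}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\pol}{\operatorname{Pol}}

\title{A short proof of the Hausmann--Tolman theorem\\ on maximal tori for polygon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hausmann and Tolman showed that a maximal bending torus of dimension at least
$m-5$ for a space of $m$-gons is a maximal Hamiltonian torus. We give a short
proof. It includes the case of the regular pentagon, which we derive directly
from the localization formula.
\end{abstract}

\section{Introduction}

Let $E$ be a finite set of \emph{edges}, with lengths $\lambda(e)>0$. The
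\emph{polygon space} is
$$
M=\pol(E,\lambda)=\Big\{\rho:E\to\R^3 \Bigm| \sum_{e\in E}\rho(e)=0,\
|\rho(e)|=\lambda(e)\Big\}\Big/SO(3).
$$
We assume that $M$ is not empty and that $\lambda$ is \emph{generic}, meaning that
no sum $\sum_{e\in E}\pm\lambda(e)$ is zero. Then $M$ is a closed, simply connected
symplectic manifold of dimension $2n$, where $n=|E|-3$ \cite{Kl,KM,HK1}. Every torus
of symplectomorphisms of $M$ therefore has a moment map, and is called a
\emph{Hamiltonian torus}.

For $A\subset E$, put $\lambda(A)=\sum_{e\in A}\lambda(e)$,
$\rho_A=\sum_{e\in A}\rho(e)$ and $f_A(\rho)=|\rho_A|$. The set $A$ is
\emph{lopsided} if one of its edges is longer than all the others together. In that
case $f_A$ is smooth, and its Hamiltonian flow turns the edges of $A$ about
$\rho_A$ at unit speed. This is the \emph{bending flow} of Klyachko and
Kapovich--Millson. A torus generated by such flows is a \emph{bending torus}.
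We reprove the two main results of Hausmann and Tolman \cite{HT}.

\begin{ThA}
If $N(\lambda)$ is the least number of parts in a partition of $E$ into lopsided
sets, the largest dimension of a bending torus is $|E|-\max\{3,N(\lambda)\}$.
\end{ThA}

\begin{ThB}
A bending torus of dimension at least $|E|-5$ is maximal among Hamiltonian tori
if and only if it is maximal among bending tori.
\end{ThB}

The difficulty lies in Theorem B. In \cite{HT}, dimension $|E|-4$ is treated in
three cases using Delzant's theory. Dimension $|E|-5$ takes four more cases, and
rests on the theorem of Hausmann and Knutson \cite{HK2} that the regular pentagon
space has no circle action. That theorem uses a Riemann--Roch number and Karshon's
extension of circle actions to toric ones \cite{Ka}. It can also be obtained with
holomorphic curves \cite{KK}.

We use none of these results. A single argument (Proposition \ref{one}) replaces
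the seven cases, and the pentagon is settled by localization (Proposition
\ref{reg}). We keep from \cite{HT} the ideas of looking at a level where certain
diagonals have equal length, of following the collinear quadrilaterals, and of
restricting to extremal levels. From \cite{HK2} we keep the idea of playing
integrality against the Euler characteristic.

Bending tori are indexed here by trees, as is usual for bending systems
\cite{HMM}. This brings in some tori which satisfy the hypothesis of Theorem B but
are missed by the bending sets of \cite{HT} (see \ref{exa}). A short last step
handles them, and also gives maximal tori of dimension below $|E|-5$.

\section{Preliminaries -- Bending trees}

We use the following standard facts about an effective Hamiltonian torus action on
a closed connected manifold \cite{At,Au}. The moment map is invariant and the
orbits are isotropic. Each stabilizer acts faithfully on the tangent space. For a
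circle, the fixed set has the same Euler characteristic as the manifold, and the
local minima of the moment map form one component of the fixed set, as do the local
maxima.

Any subset of a lopsided set which contains its longest edge is lopsided. By the
polygon inequalities, the edges of a non-empty set $A$ can be arranged with a sum
of length $r\ge0$ exactly when
\begin{equation}\label{range}
2\max\nolimits_A\lambda-\lambda(A)\le r\le\lambda(A).
\end{equation}
So for $\emptyset\ne A\ne E$, the function $f_A=f_{E-A}$ has no zero on $M$ if and
only if $A$ or $E-A$ is lopsided.

The symplectic form $\omega$ of $M$ is obtained by reduction from a product of
spheres, the sphere of radius $r$ having area $4\pi r$. Let $A_1,\dots,A_k$
partition $E$, and let $G$ be a smooth rotation-invariant function of $k$ vectors.
The flow of $\widetilde G(\rho)=G(\rho_{A_1},\dots,\rho_{A_k})$ is then
\begin{equation}\label{flow}
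\dot\rho(e)=\nabla_iG\times\rho(e)\qquad(e\in A_i).
\end{equation}
Thus each $A_i$ moves rigidly, while the $k$-gon $(\rho_{A_i})$ follows the flow of
$G$.

A \emph{split} is a partition of $E$ into two non-empty \emph{sides}. Two splits are
\emph{compatible} if a side of one is disjoint from a side of the other.

\begin{Lemma}\label{comm}
Let $\{A,E-A\}$ and $\{B,E-B\}$ be splits such that $f_A$ has no zero. The flow of
$f_A$ preserves $f_B$ if and only if the two splits are compatible.
\end{Lemma}

\begin{proof}
By \eqref{flow}, the derivative of $f_B^2$ along this flow is
$$\pm\,2f_A^{-1}\det(\rho_{A\cap B},\rho_{A-B},\rho_{B-A}).$$
It vanishes if one of the sets $A\cap B$, $A-B$, $B-A$, $E-(A\cup B)$ is empty.
Otherwise, call these sets $C_1,\dots,C_4$, in order of decreasing total length. Put
$r_i=\lambda(C_i)$ for $i\ge2$, and
$r_1=\max\{r_2,\,2\max_{C_1}\lambda-\lambda(C_1)\}$. Every edge is shorter than
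$\lambda(E)/2$, so $r_2\le r_1<r_2+r_3+r_4$. Hence there is a non-planar
quadrilateral with sides $r_i$. By \eqref{range} it equals $(\rho_{C_i})$ for some
$\rho\in M$, and there the determinant is not zero.
\end{proof}

Consider a tree $\Gamma$ whose leaves are the elements of $E$ and whose other
vertices, the \emph{nodes}, have degree at least $3$. We call its edges
\emph{arcs}. Removing an arc defines a split. Removing a node of degree $k$
partitions $E$ into $k$ \emph{branches}. The number of \emph{inner} arcs, those
joining two nodes, is
\begin{equation}\label{count}
t(\Gamma)=n-\sum_{v\text{ node}}(\deg v-3).
\end{equation}
The splits of a tree are pairwise compatible. Conversely, pairwise compatible
splits, together with all the splits having a singleton side, are the splits of a
tree \cite{Bu}. Indeed, the sides omitting a given leaf are nested or disjoint, and
one takes their Hasse diagram.

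We call $\Gamma$ a \emph{bending tree} if each of its splits has a lopsided side.
The corresponding flows are periodic and commute, so they generate a bending torus
$T_\Gamma$. Its moment map $\mu$ is given by the functions $f_A$ of the arcs.

\begin{Proposition}\label{dim}
Every bending torus is of the form $T_\Gamma$, and $\dim T_\Gamma=t(\Gamma)$.
\end{Proposition}

\begin{proof}
If the flows of $f_A$ and $f_B$ commute, then $\{f_A,f_B\}$ is constant, and it
vanishes at a maximum of $f_A$. So the first claim follows from Lemma \ref{comm}.

An arc ending at a leaf gives a trivial flow. Given an inner arc, choose at each of
its ends a branch not using that arc, and let $B$ be the union of the two. The
split $\{B,E-B\}$ is compatible with every arc but the given one. Hence $f_B$ is
preserved by all the flows but that one, and the vector fields of the inner arcs
are linearly independent.
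\end{proof}

\section{Maximal bending tori}

\begin{proof}[Proof of Theorem A]
Let $k=\max\{3,N(\lambda)\}$. In a bending tree $\Gamma$, direct each arc away from a
lopsided side, taking the singleton side if there is one. Following the arrows, we
reach a node $v$ into which all its arcs point. The branches at $v$ are lopsided,
so $\deg v\ge k$, and $t(\Gamma)\le|E|-k$ by \eqref{count}.

Conversely, $E$ has a partition into exactly $k$ lopsided sets (if $N(\lambda)=2$,
detach a shortest edge from a part which is not a singleton). List each part by
decreasing length. The initial segments with at least two elements are lopsided,
and they define the $|E|-k$ inner arcs of a bending tree.
\end{proof}

A node is \emph{large} if its degree is at least $4$. A bending tree is
\emph{stiff} if no union of two branches at a large node is lopsided. Such a
union would define a new split compatible with the tree. So, by Proposition
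\ref{dim},
\begin{equation}\label{stiff}
\text{if $T_\Gamma$ is a maximal bending torus, then $\Gamma$ is stiff.}
\end{equation}
Fix a longest edge $\alpha\in E$. For a node $v$, let $X_v$ be the union of the
branches at $v$ which do not contain $\alpha$.

\begin{Lemma}\label{large}
Let $v$ be a large node of a stiff tree, with branches $A_1,\dots,A_k$.
\begin{itemize}
\item[a)] There is a polygon $\sigma\in M$ with $|\sigma_{A_1}|=\dots=|\sigma_{A_k}|>0$.
\item[b)] If $w$ is another large node, then $X_v\cap X_w=\emptyset$ and
$\lambda(X_v)<\lambda(\alpha)$.
\end{itemize}
\end{Lemma}

\begin{proof}
a) Stiffness gives $2\max_{A_i}\lambda-\lambda(A_i)\le\lambda(A_j)$ for $j\ne i$, and
this is trivial for $j=i$. So $r=\min_j\lambda(A_j)$ satisfies \eqref{range} for
every $A_i$. Lay the branches along the sides of a $k$-gon with all sides of
length $r$.

b) Let $X$ be the complement of the branch at $v$ leading to $w$, and $Y$ the
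complement of the branch at $w$ leading to $v$. These sets are disjoint. If $X$
were lopsided, so would be a union of two of its branches, one of them containing
its longest edge. Hence $X$ is not lopsided, and therefore $E-X$ is. The same holds
for $Y$. Now $Y$ is a non-lopsided subset of the lopsided set $E-X$, so
$\alpha\notin Y$. Likewise $\alpha\notin X$. Thus $X=X_v$ and $Y=X_w$. Finally,
$X\cup\{\alpha\}\subset E-Y$ is lopsided, so $\lambda(X)<\lambda(\alpha)$.
\end{proof}

\section{Maximal Hamiltonian tori}

We begin with equilateral polygons. Let $P_k$ be the space of non-collinear
$k$-gons with unit sides, modulo rotation. It is a symplectic manifold of dimension
$2(k-3)$, closed when $k$ is odd. For $k=5$, the next statement is the theorem of
\cite{HK2}.

\begin{Proposition}\label{reg}
Every Hamiltonian circle action on $P_4$ or $P_5$ is trivial.
\end{Proposition}

\begin{proof}[Proof for $P_4$]
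In a unit quadrilateral, the vectors $\rho(1)+\rho(j)$, $j=2,3,4$, are pairwise
orthogonal, have sum $2\rho(1)$, and determine $\rho$. Rotate them onto the
coordinate axes. This identifies $P_4$ with a sphere minus its six points on the
axes, divided by the free action of the diagonal matrices in $SO(3)$. So
$\pi_1(P_4)$ is not abelian. A non-trivial symplectic circle action on a connected
surface has isolated fixed points. Their complement is a connected oriented surface
fibered by circles, hence an annulus or a torus, and its abelian fundamental group
would map onto $\pi_1(P_4)$.
\end{proof}

\begin{proof}[Proof for $P_5$]
Put $\Omega=\omega/2\pi$. We need three well-known facts:
$$[\Omega]\text{ is integral},\qquad\int_{P_5}\Omega^2=5,\qquad\chi(P_5)=7.$$
The class $[\Omega]$ is the Chern class of the tensor product of the five complex
lines $\rho(e)^\perp$ (see \cite[Prop.~6.5]{HK1}). The map
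$(f_{\{1,2\}},f_{\{3,4\}})$ sends $P_5$ onto the pentagon
$\{(x,y)\in[0,2]^2: |x-y|\le1\le x+y\}$, of area $5/2$. Over the interior, these two
lengths and the two dihedral angles are action-angle coordinates \cite{KM}, which
gives the volume. The fibers over the five vertices are two spheres and three
points, and the other fibers are circles or tori, which gives $\chi$.

Suppose that $\R/\Z$ acts effectively on $(P_5,\Omega)$, with moment map $h$ onto
$[0,L]$. We sign the weights so that $h$ increases along the positive ones. The
fixed set consists of the two extremal levels, of which $s\le2$ are surfaces and the
rest are points, and of $m$ saddle points. A saddle $p$ has coprime weights
$a_p>0>-b_p$. Since $\chi(P_5)=7$, we have $7\le 2+s+m$, so $m\ge5-s$.

Let $S_p$ be the component through $p$ of the fixed set of $\Z/a_p$, and let $q$ be a
maximum of $h$ on $S_p$. Then $q$ is a fixed point and $h(q)>h(p)$. A path from $p$
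to $q$ in $S_p$, rotated for time $1/a_p$, sweeps out a sphere of area
$(h(q)-h(p))/a_p$ (compare \cite{Au,Ka}). This area is an integer, so
$h(q)-h(p)\ge a_p$. Arguing in the same way for $-h$, we get
\begin{equation}\label{gap}
L-h(p)\ge a_p,\qquad h(p)\ge b_p .
\end{equation}
In particular $L\ge2$.

For a polynomial $Q$ of degree at most $2$, the localization formula \cite{AB,BV}
reads
$$
\frac{Q''}{2}\int_{P_5}\Omega^2=\sum_z\frac{Q(h(z))}{w_1(z)w_2(z)}
-\sum_\Sigma\Big(w(\Sigma)\,Q'(h(\Sigma))\int_\Sigma\Omega
+Q(h(\Sigma))\,\Sigma\cdot\Sigma\Big).
$$
Here $z$ runs over the isolated fixed points, with weights $w_1,w_2$, and $\Sigma$
over the fixed surfaces, with normal weight $w=\pm1$. Taking $Q(u)=u(u-L)$ gives
$$
5=L\sum_\Sigma\int_\Sigma\Omega+\sum_{p\text{ saddle}}\frac{h(p)\,(L-h(p))}{b_p\,a_p}
\ \ge\ 2s+m\ \ge\ 5+s .
$$
Hence $s=0$, $m=5$, and both inequalities \eqref{gap} are equalities at every
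saddle. In particular each $S_p$ passes through the top point $h^{-1}(L)$.

If $a_p>1$, then $S_p$ is a surface on which the action has kernel $\Z/a_p$, so
$-a_p$ is one of the two weights at the top point. This weight determines $S_p$, and
$p$ is the only minimum of $h$ on $S_p$. So at most two saddles have $a_p>1$, and
likewise at most two have $b_p>1$. Some saddle thus has $a_p=b_p=1$. Then $L=2$, and
all five saddles have weights $1,-1$. Now take $Q=1$. The saddles contribute $-5$
and the two extrema at most $2$, while the total must be $0$. This is a
contradiction.
\end{proof}

The next proposition passes from $P_k$ to $M$.

\begin{Proposition}\label{one}
Let $\Gamma$ be a stiff tree with exactly one large node, of degree $k$. If every
Hamiltonian circle action on $P_k$ is trivial, then $T_\Gamma$ is a maximal
Hamiltonian torus.
\end{Proposition}

\begin{proof}
Let $\widehat T\supset T_\Gamma$ be a Hamiltonian torus, and let $A_1,\dots,A_k$ be
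the branches at the large node. Take $\sigma$ as in Lemma \ref{large}~a), and
rescale $\lambda$ so that $|\sigma_{A_i}|=1$. The level set
$Z=\mu^{-1}(\mu(\sigma))$ is $\widehat T$-invariant. Let $Z^\circ$ be its open
subset where the vectors $\rho_{A_i}$ are not collinear, and define
$$\pi:Z^\circ\to P_k,\qquad\pi(\rho)=(\rho_{A_1},\dots,\rho_{A_k}).$$
Moving each branch rigidly does not change $\mu$. Doing this to $\sigma$ shows that
$\pi$ is onto and has local sections which are smooth as maps into $M$.

Each fiber of $\pi$ lies in one $T_\Gamma$-orbit. To see this, rotate two points
$\rho,\rho'$ of a fiber so that $\rho_{A_i}=\rho'_{A_i}$ for all $i$, and work
outwards along the tree. Suppose that $\rho_A=\rho'_A$ and that the next node
divides $A$ into $B$ and $C$. The triangles $(\rho_B,\rho_C)$ and
$(\rho'_B,\rho'_C)$ are congruent and have the same non-zero base. Bending $A$ makes
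them coincide, and leaves unchanged the sums already matched.

\smallskip\noindent\emph{Step 1: $Z^\circ$ is $\widehat T$-invariant.}
If $k$ is odd, then $Z^\circ=Z$. If $k$ is even, it suffices to show that
$Z-Z^\circ$ is the set of points of $Z$ which are critical for one of the
$\widehat T$-invariant functions $\sum\varepsilon_if_{A_i}$, $\varepsilon_i=\pm1$.
Criticality means that the flow is infinitesimally a rotation of the whole polygon:
for some $\xi\in\R^3$,
$$\varepsilon_i\rho_{A_i}\times\rho(e)=\xi\times\rho(e)
\qquad\text{for all $i$ and all } e\in A_i .$$
If the $\rho_{A_i}$ are collinear, this holds for suitable signs. If it holds at a
point of $Z^\circ$, summing over $A_i$ gives $\xi\times\rho_{A_i}=0$ for all $i$, so
$\xi=0$. Then each branch lies on a line, and $\sum_{e\in A_i}\pm\lambda(e)=1$ for
each $i$. As $k$ is even, this contradicts genericity.

\smallskip\noindent\emph{Step 2: the moment map of $\widehat T$ is locally constant
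on $Z^\circ$.}
Let $h$ generate a circle in $\widehat T$. Since $h$ is $T_\Gamma$-invariant,
$h=\bar h\circ\pi$ on $Z^\circ$ for a smooth function $\bar h$ on $P_k$. Let $G$ be a
compactly supported smooth function on $P_k$, extended to an invariant function of
$k$ vectors. By \eqref{flow}, the flow of $\widetilde G$ preserves $Z^\circ$ and
covers the flow of $G$. Differentiating $h$ along it gives
$$\{h,\widetilde G\}=\{\bar h,G\}\circ\pi\quad\text{on }Z^\circ .$$
As $G$ is arbitrary, this identity also says that $\pi$ sends the trajectories of
$h$, which stay in $Z^\circ$ by Step 1, to those of $\bar h$. So $\bar h$ generates a
circle action on $P_k$, and is locally constant by hypothesis.

\smallskip\noindent\emph{Step 3: counting dimensions.}
Choose $x\in Z^\circ$ whose stabilizer in $\widehat T$ has the least dimension, and
let $H$ be the identity component of that stabilizer. By the slice theorem and
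minimality, $H$ fixes all points of $Z^\circ$ near $x$. Since $H$ acts faithfully on
$T_xM$, the symplectic subspace $V=(T_xM)^H$ has dimension at most $2(n-\dim H)$. It
contains the isotropic subspace $O=T_x(\widehat Tx)$, of dimension
$\dim\widehat T-\dim H$.

The Hamiltonian vectors of the functions $\widetilde G$ at $x$ are tangent to curves
in $Z^\circ$. So they lie in $V$ and, by Step 2, in the symplectic orthogonal of $O$.
On their span $\omega$ has rank $2(k-3)$, because
$\{\widetilde G_1,\widetilde G_2\}=\{G_1,G_2\}\circ\pi$. Hence
$$2(k-3)\le\dim V-2\dim O\le2(n-\dim\widehat T).$$
By \eqref{count} this says $\dim\widehat T\le t(\Gamma)$, so $\widehat T=T_\Gamma$.
\end{proof}

\begin{Theorem}\label{main}
If $\Gamma$ is a stiff tree whose nodes have degree at most $5$, then $T_\Gamma$ is
a maximal Hamiltonian torus.
\end{Theorem}

\begin{proof}
We use induction on the number of large nodes. If there is none, then
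$\dim T_\Gamma=n$, the largest possible value. If there is one, apply Propositions
\ref{reg} and \ref{one}.

Otherwise, take two large nodes $v,w$, and put $X=X_v$ and $Y=X_w$. Let $M_X$ be the
set of polygons in which all edges of $X$ point the same way. As a symplectic
manifold, it is the generic polygon space obtained by fusing $X$ into one edge of
length $\lambda(X)$. By Lemma \ref{large}~b), fusing does not affect whether a set
containing $X\cup\{\alpha\}$ is lopsided. This applies to $E$, so $M_X$ is not
empty. The torus $T_\Gamma$ acts on $M_X$ as $T_{\Gamma_X}$, where $\Gamma_X$ is
$\Gamma$ pruned so that $v$ becomes the leaf $X$. This is a bending tree, since its
functions $f_A$ still have no zero. It is stiff, since at any other large node $X$
lies in the same branch as $\alpha$, again by Lemma \ref{large}~b).

Define $M_Y,\Gamma_Y$ in the same way. Fusing both sets gives the non-empty polygon
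space $M_{XY}=M_X\cap M_Y$ and a bending tree $\Gamma_{XY}$. The two prunings remove
disjoint sets of inner arcs, so
$$t(\Gamma_X)+t(\Gamma_Y)-t(\Gamma_{XY})=t(\Gamma).$$
The submanifolds $M_X$ and $M_Y$ are the top levels of $f_X$ and $f_Y$, hence fixed
components of two commuting circles. So they meet cleanly, and in fact
transversally, because the codimensions add.

Let $\widehat T\supset T_\Gamma$ be a Hamiltonian torus of dimension $d$. It
preserves $f_X$ and $f_Y$, so it acts on $M_X$, $M_Y$ and $M_{XY}$. Let
$K_X,K_Y,K_{XY}$ be the Lie algebras of the kernels of these actions. By induction,
$\dim K_X=d-t(\Gamma_X)$ and $\dim K_Y=d-t(\Gamma_Y)$, while
$\dim K_{XY}\le d-t(\Gamma_{XY})$. An element of $K_X\cap K_Y$ acts trivially on the
whole tangent space of $M$ at a point of $M_{XY}$, so it is zero. Thus
$K_X\oplus K_Y\subset K_{XY}$, and comparing dimensions gives $d\le t(\Gamma)$.
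\end{proof}

\begin{proof}[Proof of Theorem B]
A bending torus which is maximal among Hamiltonian tori is certainly maximal among
bending tori. Conversely, let $T_\Gamma$ be a maximal bending torus of dimension at
least $|E|-5$. Then $\Gamma$ is stiff by \eqref{stiff}, and its nodes have degree at
most $5$ by \eqref{count}. So Theorem \ref{main} applies.
\end{proof}

\section{Examples}

\begin{ccote}\label{exa}
\emph{Several large nodes.} Let $r\ge2$. Take one edge of length $6r-5$, and $3r$
edges of length $2$ grouped into triples $X_1,\dots,X_r$. The perimeter is odd, so
$\lambda$ is generic. The sets $X_j$ and $X_1\cup\dots\cup X_j$ have lopsided
complements. They define a stiff tree with $r$ nodes of degree $4$ and no other
large node. Theorem \ref{main} gives a maximal Hamiltonian torus of dimension
$|E|-3-r$. For $r\ge3$ this is outside the range of Theorem B.

For $r=2$ the lengths are $(7,2,2,2,2,2,2)$ and the dimension is $|E|-5$. The
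lopsided sets $E-X_1$ and $E-X_2$ are neither nested nor disjoint, yet their flows
commute. This possibility is omitted in Lemma 2.1 of the arXiv version of
\cite{HT}. The torus is not generated by the flows of nested or disjoint lopsided
sets, so the argument given there does not cover it.
\end{ccote}

\begin{ccote}
\emph{Regular polygons.} The bound $5$ on the degrees was used only to apply
Proposition \ref{reg}. If no $P_k$ with $k\ge6$ has a non-trivial Hamiltonian circle
action, the same proof gives Theorem B in all dimensions. For odd $k$ this is the
question on regular polygon spaces raised in \cite[\S5]{HT}. We do not settle it
here.
\end{ccote}

\end{document}
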